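\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\ext}{ext}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Some results on renormings with numerical index one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every real Banach space $Y$ there is a Hilbert space $H$ such that $Y\oplus H$ has no equivalent norm with numerical index one. Hence containing a given subspace, for instance $c_0$, $\ell_1$, $C[0,1]$ or $L_1[0,1]$, never guarantees such a norm. For real scalars, this answers a question of Kadets, Mart\'in and Pay\'a. We also prove that a space which contains $c_0$ and has weakly compactly generated dual admits such a norm exactly when it embeds into $\ell_\infty$. Finally, we obtain sharp bounds for the size of a reflexive summand in lush spaces and in spaces with the alternative Daugavet property.
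\end{abstract}

\maketitle

\section{Introduction}

The numerical radius of an operator $T$ on a Banach space $X$ is
$$v(T):=\sup\{|x^*(Tx)| : x\in S_X,\ x^*\in S_{X^*},\ x^*(x)=1\}.$$
It coincides with $\|T\|$ for all operators on the spaces $C(K)$ and $L_1(\mu)$. Although this is an isometric condition, it restricts the isomorphic structure of the space, and it is not known which spaces satisfy it under some equivalent norm. We will study it together with two related conditions. A real Banach space $X$
\begin{enumerate}
\item is \textit{lush} \cite{bkmw} if, given $x\in S_X$, $u\in B_X$ and $\eps>0$, there are $\omega\in S_{X^*}$, $u^+,u^-\in B_X$ and $\lambda\in[0,1]$ such that
$$\omega(x)>1-\eps,\qquad \pm\omega(u^\pm)>1-\eps,\qquad \|u-\lambda u^+-(1-\lambda)u^-\|<\eps;$$
\item has \textit{numerical index one} if $v(T)=\|T\|$ for every operator $T$ on $X$ or, equivalently \cite{dmpw}, if $\max_\pm\|Id\pm T\|=1+\|T\|$ for every $T$;
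\item has the \textit{alternative Daugavet property (ADP)} \cite{mo} if the last equality holds for every $T$ of rank one.
\end{enumerate}
Each of these conditions implies the next one, see \cite[Proposition 2.2]{bkmw}.

Several necessary conditions are known. L\'opez, Mart\'in and Pay\'a \cite{lmp} proved that an infinite-dimensional real space with numerical index one is not reflexive, and in fact its dual contains $\ell_1$ \cite{akmms}. Kadets, Mart\'in and Pay\'a asked for a description of the spaces which can be renormed to have numerical index one \cite[Problem 16]{kmp}. As a possible sufficient condition, they asked whether it is enough to contain an infinite-dimensional subspace with numerical index one, such as $c_0$ or $\ell_1$ \cite[Section 4]{kmp}. The main positive result is due to Boyko, Kadets, Mart\'in and Mer\'i \cite{bkmm}: every \emph{separable} space containing $c_0$ has an equivalent lush norm. For the Daugavet property, the analogous question was recently answered affirmatively for separable spaces by Hamad \cite{ham}, who also records that separability cannot be omitted there. This does not decide the question above, because numerical index one does not imply the Daugavet property.

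The purpose of this note is to answer that question in the negative, whatever the subspace is. In Section 2 we consider the spaces $X$ containing $c_0(\Gamma)$ such that $X/c_0(\Gamma)$ has weakly compactly generated dual. We show that such a space can be renormed to satisfy any of the three conditions precisely when it embeds into $\ell_\infty(\Gamma)$. So the theorem of \cite{bkmm} fails for $c_0\oplus\ell_2(\omega_1)$ and for the Johnson--Lindenstrauss space. Section 3 deals with sums $Y\oplus R$, where $R$ is reflexive and $Y\neq\{0\}$ is arbitrary. Here there need not be any denting points, on which the method of \cite{lmp} depends. We prove that an equivalent norm with the ADP forces $\dens R\leq 2^{\dens Y}$, and that an equivalent lush norm forces $\dens R\leq \dens Y$. Both bounds are attained. In particular, $C[0,1]\oplus\ell_2(\Gamma)$ can be renormed to have the ADP exactly when $|\Gamma|\leq\mathfrak c$. All our counterexamples are real and nonseparable, and Section 4 lists the cases that we leave open.

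Let us fix the notation. All spaces are real. We write $B_X$, $S_X$ and $\dens X$ for the closed unit ball, the unit sphere and the density character of $X$, and $\ext C$ for the set of extreme points of $C$. The symbol $\oplus$ denotes a topological direct sum, and WCG means weakly compactly generated. The following standard facts will be used freely (see \cite{fhhmz}).
\begin{itemize}
\item Spaces with WCG dual are Asplund, and being Asplund is a three-space property. The dual of an Asplund space has the Radon--Nikod\'ym property (RNP), and spaces with the RNP do not contain $c_0$.
\item The norm of an Asplund space is Fr\'echet differentiable on a dense subset of the sphere. If $g$ is the derivative at such a point $x$, then $\|g_k\|\leq 1$ and $g_k(x)\to1$ imply $\|g_k-g\|\to0$ (\v Smulyan).
\item In a space with the RNP, every closed bounded convex set is the closed convex hull of its strongly exposed points.
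\item If a compact convex set is the closed convex hull of a closed set $F$, then its extreme points belong to $F$ (Milman).
\end{itemize}

\section{A renorming theorem for spaces containing $c_0(\Gamma)$}

We begin with the positive result. A copy of $c_0$ in a nonseparable space may be uncomplemented, so its coordinate functionals may have no weak-star null extensions. We get around this by subtracting ultrafilter limits, a device used in \cite[Theorem 2.1]{blr} to construct almost square norms.

\begin{proposition}\label{positive}
Let $\Gamma$ be an infinite set. If $X$ contains an isomorphic copy of $c_0(\Gamma)$ and is isomorphic to a subspace of $\ell_\infty(\Gamma)$, then $X$ has an equivalent lush norm.
\end{proposition}

\begin{proof}
Take a family $(e_\gamma)_{\gamma\in\Gamma}$ in $X$ equivalent to the basis of $c_0(\Gamma)$ and a bounded family $(f_\gamma)_{\gamma\in\Gamma}$ in $X^*$ biorthogonal to it. Take also $(g_\alpha)_{\alpha\in\Gamma}$ in $B_{X^*}$ and $C>0$ such that
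$$\|x\|\leq C\sup_\alpha|g_\alpha(x)|\quad (x\in X),\qquad \sum_\gamma|g_\alpha(e_\gamma)|\leq C\quad(\alpha\in\Gamma).$$
Split $\Gamma$ into infinite sets $\Gamma_\alpha$, $\alpha\in\Gamma$, and fix a non-principal ultrafilter $\mathcal U_\alpha$ on each $\Gamma_\alpha$. Put
$$f'_\gamma:=f_\gamma-w^*\text{-}\lim_{\beta,\,\mathcal U_\alpha}f_\beta\quad(\gamma\in\Gamma_\alpha),\qquad g'_\alpha:=g_\alpha-\sum_{\gamma\in\Gamma}g_\alpha(e_\gamma)f'_\gamma .$$
Both families are bounded. The limits vanish on every $e_\gamma$, so $(f'_\gamma)$ is still biorthogonal to $(e_\gamma)$, and $g'_\alpha(e_\gamma)=0$ for all $\alpha$ and $\gamma$. Define $J:X\to\ell_\infty(\Gamma)$ by
$$Jx(\gamma):=f'_\gamma(x)+g'_\alpha(x)\qquad(\gamma\in\Gamma_\alpha).$$
Then $J$ maps the vectors $e_\gamma$ to the unit vectors. The limit of $Jx$ along $\mathcal U_\alpha$ is $g'_\alpha(x)$. This gives, in turn,
$$|g'_\alpha(x)|\leq\|Jx\|,\qquad |f'_\gamma(x)|\leq2\|Jx\|,\qquad |g_\alpha(x)|\leq(1+2C)\|Jx\|.$$
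Hence $J$ is an isomorphism onto a closed subspace $Z$ of $\ell_\infty(\Gamma)$ containing the canonical copy of $c_0(\Gamma)$.

Given $x\in S_Z$, $u\in B_Z$ and $\eps>0$, choose $\gamma$ with $|x(\gamma)|>1-\eps$. Replacing $u(\gamma)$ by $1$ and by $-1$, we get two elements of $B_Z$ of which $u$ is a convex combination. So the evaluation at $\gamma$, with the appropriate sign, witnesses that $Z$ is lush.
\end{proof}

\begin{remark}
For countable $\Gamma$ an embedding such as $J$ is already provided by the automorphism theorem of Lindenstrauss and Rosenthal \cite{lr}, see also \cite{klmw}. The last paragraph of the proof is a particular case of \cite[Theorem 2.4]{bkmw}.
\end{remark}

For the converse we need three lemmas. The first one is a form of \cite[Proposition 2.1]{mo}.

\begin{lemma}\label{slices}
A space $X$ has the ADP if, and only if, for all $x\in S_X$, $f\in S_{X^*}$ and $0<\eps<1$ there are $u\in B_X$ and $\omega\in B_{X^*}$ such that
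$$f(u)>1-\eps,\qquad \omega(x)>1-\eps,\qquad|\omega(u)|>1-\eps.$$
\end{lemma}

\begin{proof}
For $t>0$ we have
$$\max_\pm\|Id\pm t f\otimes x\|=\sup\{|\omega(u)|+t|f(u)||\omega(x)| : u\in B_X,\ \omega\in B_{X^*}\},$$
and the signs of $u$ and $\omega$ can be changed independently.
\end{proof}

A theorem of Elton \cite{elt} (see also \cite{fonf} and \cite[Chapter IX]{die}) states that, if $Z$ does not contain $c_0$ and $\sum_n|z^*(z_n)|<\infty$ for every $z^*\in\ext B_{Z^*}$, then $\sum_n z_n$ converges. The idea of using a result of this kind for numerical index one comes from \cite{lmp}. We will apply it in the following form.

\begin{lemma}\label{finite}
Let $Z$ be a Banach space not containing $c_0$ and let $A\subseteq Z$ be relatively weakly compact. If $z^*(A)$ is finite for every $z^*\in\ext B_{Z^*}$, then $A$ is finite.
\end{lemma}

\begin{proof}
Otherwise $A$ contains a weakly convergent sequence $(a_n)$ of distinct points. For $z^*\in\ext B_{Z^*}$ the sequence $(z^*(a_n))$ converges and has finite range, so it is eventually constant. By Elton's theorem, the series of unit vectors $\sum_n(a_{n+1}-a_n)/\|a_{n+1}-a_n\|$ converges, which is absurd.
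\end{proof}

\begin{lemma}\label{large}
Let $\kappa$ be an infinite cardinal and let $W$ be a closed WCG subspace of $Z$ with $\dens(Z/W)\leq\kappa$. Then every $A\subseteq Z$ with $|A|>\kappa$ has an infinite relatively weakly compact subset.
\end{lemma}

\begin{proof}
Let $L$ be an absolutely convex weakly compact set with dense span in $W$, and let $D\subseteq Z$ be a set of cardinality at most $\kappa$ with dense image in $Z/W$. For each $k\in\mathbb N$, the sets $z+nL+2^{-k}B_Z$ ($z\in D$, $n\in\mathbb N$) cover $Z$. So we can find $A\supseteq A_1\supseteq A_2\supseteq\cdots$ with $|A_k|>\kappa$ and $A_k\subseteq z_k+n_kL+2^{-k}B_Z$. Choose distinct points $a_k\in A_k$. For every $k$, the whole sequence lies in the sum of a weakly compact set and $2^{-k}B_Z$. By Grothendieck's criterion \cite[Chapter XIII]{die}, it is relatively weakly compact.
\end{proof}

\begin{proposition}\label{necessary}
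Let $X$ be a Banach space with the ADP and let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item If $X$ is Asplund and $X^*$ has a closed WCG subspace $W$ such that $\dens(X^*/W)\leq\kappa$, then $X$ is isometric to a subspace of $\ell_\infty(\kappa)$.
\item If $X$ is WCG and has the RNP, then $X$ is separable.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\Omega$ be the set of Fr\'echet derivatives of the norm at points of $S_X$. We first argue as in \cite[Lemma 1]{lmp}. Let $\omega\in\Omega$ be the derivative at $x$ and let $f\in S_{X^*}$. Lemma \ref{slices} and \v Smulyan's criterion give $u_k\in B_X$ with $f(u_k)\to1$ and $|\omega(u_k)|\to1$. Taking a weak-star cluster point, we see that $f$ takes the value $1$ on the weak-star closed set
$$F:=\{u^{**}\in B_{X^{**}} : |u^{**}(\omega)|=1\}.$$
As $f$ was arbitrary, $B_{X^{**}}$ is the weak-star closed convex hull of $F$, and so $\ext B_{X^{**}}\subseteq F$.

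Thus the extreme points of $B_{X^{**}}$ take only the values $\pm1$ on $\Omega$. Since $X^*$ does not contain $c_0$, Lemmas \ref{finite} and \ref{large} yield $|\Omega|\leq\kappa$. Finally, $\|x\|=\sup_{\omega\in\Omega}|\omega(x)|$ for every $x\in X$.

(2) Let $u$ be a strongly exposed point of $B_X$. Applying Lemma \ref{slices} to a functional which strongly exposes $u$, we see that every $x\in S_X$ is normed by some $\omega\in B_{X^*}$ with $|\omega(u)|=1$. As before, $|\omega(u)|=1$ for all $\omega\in\ext B_{X^*}$. By Lemmas \ref{finite} and \ref{large}, $B_X$ has only countably many strongly exposed points, and it is their closed convex hull.
\end{proof}

We can now state the characterization.

\begin{theorem}\label{charact}
Let $\Gamma$ be an infinite set and let $X$ have a subspace $Y$ isomorphic to $c_0(\Gamma)$ such that $(X/Y)^*$ is WCG. The following are equivalent:
\begin{enumerate}
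\item $X$ has an equivalent lush norm.
\item $X$ has an equivalent norm with numerical index one.
\item $X$ has an equivalent norm with the ADP.
\item $X$ is isomorphic to a subspace of $\ell_\infty(\Gamma)$.
\end{enumerate}
The same holds, with $\Gamma=\mathbb N$, if $X$ contains $c_0$ and $X^*$ is WCG.
\end{theorem}

\begin{proof}
In view of Proposition \ref{positive}, only (3)$\Rightarrow$(4) remains. The space $X$ is Asplund, because $Y$ and $X/Y$ are. Moreover, $W:=Y^\perp$ is WCG and $X^*/W$ is isomorphic to $\ell_1(\Gamma)$, so Proposition \ref{necessary} applies with $\kappa=|\Gamma|$. For the last assertion take $W=X^*$.
\end{proof}

Recall that the Johnson--Lindenstrauss space $JL$ \cite[Example 1]{jl} contains $c_0$, that $JL/c_0$ is isomorphic to $\ell_2(\mathfrak c)$, and that $JL$ does not embed into $\ell_\infty$, although its dual is weak-star separable. The space $\ell_2(\omega_1)$ does not embed into $\ell_\infty$ either, since countably many functionals cannot separate its points. Therefore Theorem \ref{charact} and Proposition \ref{necessary}(2) give our first counterexamples.

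\begin{corollary}\label{examples}
None of the spaces $c_0\oplus\ell_2(\omega_1)$, $JL$ and $\ell_1\oplus\ell_2(\omega_1)$ has an equivalent norm with the ADP. In particular, none of them can be renormed to have numerical index one.
\end{corollary}

\section{Numerical index one and reflexive summands}

The previous arguments say nothing about spaces containing $C[0,1]$ or $L_1[0,1]$, which are not Asplund and fail the RNP. To treat them, we will use differentiability and exposed points only in a reflexive summand.

Let $X=Y\oplus R$, where $Y\neq\{0\}$ and $R$ is reflexive. The norm of $X$ is any equivalent one, and $Y$ and $R$ carry its restrictions. Let $Q:X\to R$ be the projection with kernel $Y$ and put
$$K:=\overline{Q(B_X)}.$$
This is the unit ball of an equivalent norm on $R$. If $r$ is a strongly exposed point of $K$, we fix $\varphi_r\in R^*$ which strongly exposes it, with $\varphi_r(r)=1$. Note that $\varphi_r\circ Q\in S_{X^*}$. Let $E$ be the set of points of $S_R$ at which the norm of $R$ is Fr\'echet differentiable, let $g_x\in S_{R^*}$ be the derivative at $x\in E$, and put $G:=\{g_x : x\in E\}$. The closed convex hull of $G$ is $B_{R^*}$. By Milman's theorem, $\ext B_{R^*}$ lies in the weak closure of $G$, and $\ext K$ lies in the weak closure of the set of strongly exposed points of $K$.

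The next proof rests on counting the functions $y\mapsto\|y+x\|$ on $Y$, in the spirit of the types of Krivine and Maurey \cite{km}.

\begin{theorem}\label{adpbound}
If $X=Y\oplus R$ has the ADP, then $\dens R\leq2^{\dens Y}$.
\end{theorem}

\begin{proof}
Put $\kappa:=\dens Y$ and assume that $\dens R>2^\kappa$. Then $|G|>2^\kappa$, whereas there are only $2^\kappa$ continuous real functions on $Y$. So there is a sequence $(x_n)$ in $E$ such that the functionals $g_n:=g_{x_n}$ are distinct and $\|y+x_n\|$ does not depend on $n$, for any $y\in Y$. By homogeneity,
\begin{equation}\label{type}
\|y+tx_n\|=\|y+tx_m\|\qquad(y\in Y,\ t\in\mathbb R,\ n,m\in\mathbb N).
\end{equation}

Fix a strongly exposed point $r$ of $K$ and $n\in\mathbb N$. Lemma \ref{slices}, applied to $x_n$ and $\varphi_r\circ Q$, provides $u_k\in B_X$, $\omega_k\in B_{X^*}$ and a sign $\sigma$ such that
$$\varphi_r(Qu_k)\to1,\qquad\omega_k(x_n)\to1,\qquad\sigma\omega_k(u_k)\to1.$$
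It follows that $Qu_k\to r$ and $\omega_k|_R\to g_n$ in norm. Let $m\in\mathbb N$. By \eqref{type} and the Hahn--Banach theorem, there is $\omega'_k\in B_{X^*}$ such that
$$\omega_k'|_Y=\omega_k|_Y,\qquad\omega'_k(x_m)=\omega_k(x_n).$$
The second equality shows that $\omega'_k|_R\to g_m$ in norm. Since $u_k-Qu_k\in Y$, the first one gives
$$\sigma(g_n-g_m)(r)=\lim_k\sigma(\omega_k-\omega_k')(Qu_k)=\lim_k\big(\sigma\omega_k(u_k)-\sigma\omega'_k(u_k)\big)\geq0.$$
The sign $\sigma$ does not depend on $m$. Thus $g_n(r)$ is the maximum or the minimum of $\{g_m(r) : m\in\mathbb N\}$. This is true for each $n$, so that set has at most two elements.

The points $r\in K$ with this last property form a weakly closed set, because it is defined by the equations
$$(g_l-g_m)(r)\,(g_m-g_n)(r)\,(g_n-g_l)(r)=0\qquad(l,m,n\in\mathbb N).$$
Hence every $r\in\ext K$ has the property. Now apply Lemma \ref{finite} to $R^*$, endowed with the norm whose dual ball is $K$. We conclude that $\{g_n : n\in\mathbb N\}$ is finite, a contradiction.
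\end{proof}

This settles the question stated in the introduction.

\begin{corollary}\label{answer}
Let $Y\neq\{0\}$ be any Banach space and let $|\Gamma|>2^{\dens Y}$. Then $Y\oplus\ell_2(\Gamma)$ has no equivalent norm with numerical index one, nor even with the ADP.
\end{corollary}

For lush norms the exponential can be removed. Since counting is no longer available, we will use the following variant of Lindenstrauss' construction of projections in reflexive spaces \cite{lin}. The ball $B_{R^*}$ carries the weak topology.

\begin{lemma}\label{projections}
Let $\kappa$ be an infinite cardinal, let $R$ be reflexive with $\dens R>\kappa$, and let $\Sigma$ be a topological space of weight at most $\kappa$. Given closed sets $\mathcal A_1,\mathcal A_2\subseteq\Sigma\times B_{R^*}$, there are distinct norm-one projections $P_0,P_1,\ldots$ on $R$ such that $P_kP_l=P_{\min\{k,l\}}$ and
$$(s,g)\in\mathcal A_i\ \Longrightarrow\ (s,P_l^*g)\in\mathcal A_i\qquad(i=1,2,\ l\geq0).$$
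\end{lemma}

\begin{proof}
Start with nonzero $\mathbb Q$-linear subspaces $F_0\subseteq R$ and $H_0\subseteq R^*$ of cardinality at most $\kappa$. Suppose that $F_n$ and $H_n$ are defined. The product of the topology of $\Sigma$ and the topology of pointwise convergence on $F_n$ has weight at most $\kappa$. So $\mathcal A_i$ has a subset $\mathcal A_{i,n}$ of cardinality at most $\kappa$ which is dense for this topology. Choose $\mathbb Q$-linear subspaces $F_{n+1}\supseteq F_n$ and $H_{n+1}\supseteq H_n$ of cardinality at most $\kappa$ such that:
\begin{itemize}
\item every element of $F_n$ is normed by a unit vector of $H_{n+1}$;
\item every element of $H_n$ is normed by a unit vector of $F_{n+1}$;
\item $H_{n+1}$ contains the second coordinates of the points of $\mathcal A_{1,n}\cup\mathcal A_{2,n}$.
\end{itemize}
The closures $F$ and $H$ of $\bigcup_nF_n$ and $\bigcup_nH_n$ are $1$-norming for each other. By reflexivity $R=F\oplus H_\perp$, the projection $P$ onto $F$ has norm one, and $P^*$ has range $H$.

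Let $(s,g)\in\mathcal A_i$. There is a net $(s_j,g_j)$ in $\bigcup_n\mathcal A_{i,n}$ such that $s_j\to s$ and $g_j\to g$ pointwise on $\bigcup_nF_n$, hence on $F$. Since $g_j\in H$, we have $g_j(z)=g_j(Pz)\to g(Pz)$ for every $z\in R$. Thus $(s,P^*g)\in\mathcal A_i$.

This produces $P_0$. To obtain $P_{l+1}$, repeat the construction with $F_0$ containing a dense subset of $P_l(R)$ and a vector outside $P_l(R)$, and with $H_0$ containing a dense subset of $P_l^*(R^*)$.
\end{proof}

\begin{theorem}\label{lushbound}
If $X=Y\oplus R$ is lush, then $\dens R\leq\dens Y$.
\end{theorem}

\begin{proof}
Assume that $\dens R>\kappa:=\dens Y$. Let $\Sigma$ be the set of $1$-Lipschitz real functions on $Y$ with the topology of pointwise convergence. Its weight is at most $\kappa$. For $x\in E$ define $D_x\in\Sigma$ by
$$D_x(y):=\max\{\omega(y) : \omega\in B_{X^*},\ \omega(x)=1\}.$$
Let $\mathcal A_1$ be the closure of $\{(D_x,g_x) : x\in E\}$, let $\mathcal A_2$ be the compact set $\{(\omega|_Y,\omega|_R) : \omega\in B_{X^*}\}$, and take the projections $P_l$ of Lemma \ref{projections}. The invariance of $\mathcal A_2$ shows that the operator $\widetilde P(y+z):=y+P_0z$ has norm one on $X$. Here and below, $y\in Y$ and $z\in R$.

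Every $\omega\in B_{X^*}$ which norms $x\in E$ restricts to $g_x$ on $R$. Passing to the closure, we get
\begin{equation}\label{upper}
D(y)+g(z)\leq1\qquad\big((D,g)\in\mathcal A_1,\ y+z\in B_X\big).
\end{equation}
Lushness will give an estimate in the opposite direction. Fix a strongly exposed point $r$ of $K$ and $c>0$. Choose $\delta>0$ such that $\varphi_r(z)\leq1-\delta$ whenever $z\in K$ and $\|z-r\|\geq c/4$. We claim that, if $(D,g)\in\mathcal A_1$ and $g(r-P_0r)>c$, then
\begin{equation}\label{lower}
D(y)+g(z)\geq1-\frac2\delta\big(1-\varphi_r(z)\big)\qquad(y+z\in B_X).
\end{equation}

The hypothesis is an open condition on $(D,g)$ and the conclusion is a closed one, so we may suppose that $(D,g)=(D_x,g_x)$ with $x\in E$. Put $u:=y+z$ and, for $\eps>0$, take $\omega$, $u^\pm$ and $\lambda$ from the definition of lushness. Since $\|\widetilde P\|=1$,
$$\omega\big((Id-P_0)Qu^-\big)=\omega(u^-)-\omega(\widetilde Pu^-)<\eps.$$
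As $\eps\to0$ we have $\omega|_R\to g$ in norm. Hence $g((Id-P_0)Qu^-)\leq c/2$ for small $\eps$. This forces $\|Qu^--r\|\geq c/4$, and so $\varphi_r(Qu^-)\leq1-\delta$. Consequently $\varphi_r(z)\leq1-(1-\lambda)\delta+\eps$, and
$$\omega(u)\geq1-2(1-\lambda)-2\eps\geq1-\frac2\delta\big(1-\varphi_r(z)+\eps\big)-2\eps.$$
A weak-star cluster point of these functionals as $\eps\to0$ norms $x$, so its value at $u$ is at most $D_x(y)+g_x(z)$. The claim follows.

Now fix $y_i+z_i\in B_X$ with $z_i\to r$. From \eqref{upper} and \eqref{lower} we obtain
$$(D,g)\in\mathcal A_1,\quad g(r)>g(P_0r)\quad\Longrightarrow\quad g(r)=1-\lim_iD(y_i).$$
Apply this to the pairs $(D_x,P_l^*g_x)\in\mathcal A_1$, with $x\in E$ fixed. It shows that all the numbers $g_x(P_lr)$ which are larger than $g_x(P_0r)$ coincide. Replacing $r$ by $-r$, we see that the smaller ones coincide too. Thus the set
$$\{g(P_lr) : l\geq0\}$$
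has at most three elements whenever $g\in G$ and $r$ is strongly exposed in $K$. This property is weakly closed in each of the variables $g$ and $r$. So it holds for all $g\in\ext B_{R^*}$ and $r\in\ext K$.

Let $g\in\ext B_{R^*}$. By Lemma \ref{finite}, applied as in Theorem \ref{adpbound}, the set $\{P_l^*g : l\geq0\}$ is finite. Moreover, $P_k^*g=P_m^*g$ implies $P_l^*g=P_k^*g$ for $k\leq l\leq m$. Therefore $(P_l^*g)$ is eventually constant. Choose unit vectors $v_l\in(P_{l+1}-P_l)(R)$. They are distinct, and every $g\in\ext B_{R^*}$ vanishes on all but finitely many of them. This contradicts Lemma \ref{finite}, now applied to $R$.
\end{proof}

Together with Proposition \ref{positive}, this determines how far the theorem of \cite{bkmm} extends to sums with reflexive spaces.

\begin{corollary}\label{lushchar}
Let $Y$ be a separable Banach space containing $c_0$ and let $R$ be reflexive. Then $Y\oplus R$ has an equivalent lush norm if, and only if, $R$ is separable.
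\end{corollary}

In contrast, the exponential in Theorem \ref{adpbound} is needed.

\begin{theorem}\label{sharp}
The space $C[0,1]\oplus\ell_2(\Gamma)$ has an equivalent norm with the ADP if, and only if, $|\Gamma|\leq\mathfrak c$.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem \ref{adpbound}. For the converse, suppose that $\Gamma\subseteq[0,1]$. Let $M$ be the set of Borel probability measures on $[0,1]$ with the weak-star topology. Put $S_0:=\mathbb N\times M\times[0,1]$ and let $S=S_0\cup\{\infty\}$ be its one-point compactification. As $S$ is compact, metrizable and uncountable, $C(S)$ is isomorphic to $C[0,1]$ by Milutin's theorem. So it suffices to renorm $X:=C(S)\oplus\ell_2(\Gamma)$.

For $t=(n,\mu,s)\in S_0$ define a positive functional of norm at most one on $\ell_2(\Gamma)$ by
$$h_t(r):=\sum_{\gamma\in\Gamma}r(\gamma)\sqrt{\mu(\{\gamma\})}.$$
If $r\geq0$, then $t\mapsto h_t(r)$ is upper semicontinuous, since each term is and the series converges uniformly. Writing $r^+$ and $r^-$ for the positive and negative parts of $r$, put
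$$p(y,r):=\sup_{t\in S_0}\big(y(t)+2h_t(r^+)\big),\qquad\|x\|:=\max\{p(x),p(-x)\}.$$
The function $p$ is sublinear. If $r^+\neq0$, the measure with masses $r^+(\gamma)^2/\|r^+\|_2^2$ gives $h_t(r^+)=\|r^+\|_2$. Letting $n\to\infty$, we get $p(y,r)\geq y(\infty)+2\|r^+\|_2$, which is also true if $r^+=0$. Adding the same inequality for $(-y,-r)$, we obtain
$$\max\{\|y\|_\infty,\ \|r^+\|_2+\|r^-\|_2\}\leq\|(y,r)\|\leq\|y\|_\infty+2\|r\|_2.$$
So $\|\cdot\|$ is an equivalent norm. Its unit ball $B_X$ is described by
\begin{equation}\label{ball}
-1+2h_t(r^-)\leq y(t)\leq1-2h_t(r^+)\qquad(t\in S_0).
\end{equation}

Put $B^+:=\{(y,r)\in B_X : r\geq0\}$. Let us check that $B_X$ is the convex hull of $B^+\cup-B^+$. Given $(y,r)\in B_X$, put $\lambda:=\|r^+\|_2$, so that $\|r^-\|_2\leq1-\lambda$, and define
$$y_1:=\max\{-\lambda,\ y-1+\lambda\},\qquad y_2:=y-y_1=\min\{y+\lambda,\ 1-\lambda\}.$$
From \eqref{ball} we get, for $t\in S_0$,
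$$-\lambda\leq y_1(t)\leq\lambda-2h_t(r^+),\qquad-(1-\lambda)+2h_t(r^-)\leq y_2(t)\leq1-\lambda.$$
That is, $(y_1,r^+)\in\lambda B^+$ and $(y_2,-r^-)\in-(1-\lambda)B^+$, as required.

We now verify the condition of Lemma \ref{slices} for $x=(y_0,r_0)\in S_X$, $f\in S_{X^*}$ and $0<\eps<1$. The condition is not affected by changing the sign of $x$ or of $f$. So we may assume that $p(x)=1$ and that $f(y,r)>1-\eps$ for some $(y,r)\in B^+$.

Choose $t_0=(n,\nu,s_0)$ with $y_0(t_0)+2h_{t_0}(r_0^+)>1-\eps$, and let $A$ be the countable set $\{\gamma : r_0(\gamma)>0\}$. Keep the part of $\nu$ carried by $A$, and replace the rest by a non-atomic measure of the same mass. In this way we get measures $\mu\in M$ arbitrarily close to $\nu$ such that $h_{(n,\mu,s)}(r_0)=h_{t_0}(r_0^+)$ for all $s$. Let $m$ be the measure on $S$ which represents the restriction of $f$ to $C(S)$. Since $y_0$ is continuous and $m$ has only countably many atoms, we can choose such a $\mu$, and $s$ close to $s_0$, so that $t:=(n,\mu,s)$ satisfies
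$$y_0(t)+2h_t(r_0)>1-\eps,\qquad|m|(\{t\})=0.$$
The functional $\omega(y',r'):=y'(t)+2h_t(r')$ is dominated by $p$. Hence $\omega\in B_{X^*}$, and $\omega(x)>1-\eps$.

Put $a:=1-\eps/2-2h_t(r)$. Since $r\geq0$, upper semicontinuity gives an open neighbourhood $V\subseteq S_0$ of $t$ such that $a\leq1-2h_{t'}(r)$ for all $t'\in V$. Shrinking $V$, we may assume that $2|m|(V)<f(y,r)-(1-\eps)$. Take a continuous $\psi:S\to[0,1]$ which vanishes outside $V$, with $\psi(t)=1$, and put
$$u:=\big(y+\psi\,(a-y)^+,\ r\big).$$
The first coordinate of $u$ equals $y$ outside $V$, and lies between $y$ and $\max\{y,a\}$ on $V$. So $u\in B_X$ by \eqref{ball}. Finally,
$$f(u)\geq f(y,r)-2|m|(V)>1-\eps,\qquad\omega(u)\geq a+2h_t(r)>1-\eps.$$
Thus $X$ has the ADP.
\end{proof}

\section{Further remarks and open questions}

One may wonder whether, in Theorem \ref{lushbound}, the summand $R$ can be replaced by a reflexive quotient $X/Y$. It cannot.

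\begin{proposition}
There is a Banach space $X$ with an equivalent lush norm such that $c_0\subseteq X$ and $X/c_0$ is isomorphic to $\ell_2(\mathfrak c)$.
\end{proposition}

\begin{proof}
Choose linear maps $J_n:\ell_2(\{0,1\}^n)\to\ell_\infty^{N_n}$ with $\|a\|_2\leq\|J_na\|\leq2\|a\|_2$, and identify $\ell_\infty$ with the $\ell_\infty$-sum of the spaces $\ell_\infty^{N_n}$. For $\beta\in\{0,1\}^{\mathbb N}$ put $z_\beta:=(J_ne_{\beta|n})_n$. Finitely many distinct sequences have distinct initial segments from some length on. So the distance from a finite sum $\sum a_\beta z_\beta$ to $c_0$ lies between $\|a\|_2$ and $2\|a\|_2$. Let $X$ be the closed span of $c_0$ and the vectors $z_\beta$, and apply Proposition \ref{positive}.
\end{proof}

The duals of this space, of $JL$ and of $c_0\oplus\ell_2(\mathfrak c)$ are all isomorphic to $\ell_1\oplus\ell_2(\mathfrak c)$. By Theorem \ref{charact}, only the first of these three spaces can be renormed to have numerical index one.

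Corollary \ref{lushchar} and Theorem \ref{sharp} show that $C[0,1]\oplus\ell_2(\omega_1)$ is isomorphic to a space with the ADP, but to no lush space. We have not been able to decide the intermediate property.

\begin{question}
Can $C[0,1]\oplus\ell_2(\omega_1)$ be renormed to have numerical index one?
\end{question}

Our obstructions need a nonseparable space, so they do not touch the separable case of the question of \cite{kmp}. The simplest test seems to be the following.

\begin{question}
Can $\ell_1\oplus\ell_2$ be renormed to have numerical index one?
\end{question}

Finally, every application of Lemma \ref{finite} above goes back to the fact that there are only two real scalars of modulus one.

\begin{question}
Does Corollary \ref{answer} hold for complex Banach spaces?
\end{question}

\end{document}
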